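\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CH}{CH}
\newcommand{\ix}{\mathcal X}
\newcommand{\iy}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
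\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Descent of regular embeddings]{Descent of regular embeddings to moduli spaces of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which regular embeddings of tame stacks induce regular embeddings of coarse spaces, without requiring the resulting square to be cartesian. The criterion extends to topologically saturated substacks of Artin stacks with good moduli spaces. We also characterize strong regular embeddings of wild stacks, and prove two conjectures of Edidin on Chow rings of resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ acts on a Noetherian local ring $A$ in which $|G|$ is invertible, and that it acts trivially on the residue field $k$. Let $I\subset A$ be a $G$-stable ideal generated by a regular sequence of length $r$. The quotient $V(I)/G$ is cut out in $\Spec A^G$ by $I^G$, and one would like to know when $I^G$ is again generated by a regular sequence.

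This can happen for quite different reasons. It happens if $I$ is generated by invariants. It happens for every $I$ if $A$ is a power series ring over $k$ and $G$ is generated by pseudo-reflections, by a theorem of Goto \cite{Got}. When $I$ is the maximal ideal of a regular ring, the question is answered by the Chevalley--Shephard--Todd theorem \cite{Che,ST,Ser}.

Edidin \cite{Edi} raised the general question and treated the first of these cases. He called a regular embedding of stacks \emph{strong} if it is the pullback of a regular embedding of coarse spaces. He proved that a regular embedding of tame Deligne--Mumford stacks is strong exactly when the stabilizers act trivially on the fibers of its normal bundle \cite[Theorem 2.2]{Edi}. The same holds for stacks with good moduli spaces \cite{ES1}. Rydh \cite[Theorem A]{Ryd2}, generalizing both this result and work of Abramovich and Temkin \cite{AT}, characterized the strong morphisms between such stacks. These theorems concern cartesian squares, and they use linear reductivity.

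Our first result, Theorem \ref{thm.main}, removes the cartesian condition and so answers the original question. In the situation above, let $N=(I\otimes_Ak)^\vee$ be the normal representation and let $C=A/\fm_{A^G}A$ be the coinvariant algebra. The theorem says that
\[
I^G\text{ is generated by a regular sequence}\iff \dim_k\Hom_G(N,C)=r .
\]
Thus the answer depends on $I$ only through $N$. No hypothesis is made on the singularities of $A$ or $A/I$. The theorem holds for all tame stacks, and for topologically saturated substacks of any stack with a good moduli space.

The number $\dim\Hom_G(N,C)$ counts the generators of a module of covariants, and $I^G$ is the quotient of that module by the Koszul relations. So sufficiency is easy, and so is the case $r=1$; for linear actions, freeness of the rank one modules was studied by Stanley \cite{Sta}. When $r\ge2$ the Koszul relations can lower the number of generators. For the origin in the plane with $G=\{\pm1\}$ they lower it from four to three. The content of the theorem is that they never lower it to $r$.

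We give two further forms of the criterion for tame stacks. If the substack is normal and Deligne--Mumford, there is a relative Chevalley--Shephard--Todd theorem (Theorem \ref{thm.cst}). If the ambient stack is Cohen--Macaulay, it is enough that the map of coarse spaces have finite Tor-dimension (Theorem \ref{thm.tor}).

We then drop tameness. Theorem \ref{thm.wild} characterizes the strong regular embeddings of arbitrary stacks with finite inertia. The examples of Section \ref{sec.examples} show that no criterion in terms of normal representations can exist for wild stacks, or for substacks that are not saturated. We do not classify the non-strong embeddings that descend in those two settings.

\subsection{Applications}
For smooth tame Deligne--Mumford stacks we show that the map of coarse spaces, once it is a regular embedding, is \'etale locally a zero section. It is therefore compatible with functorial resolution of singularities. Edidin proved this for strong embeddings. In his two principal examples, cotangent bundles and hypertoric varieties, he conjectured that the two resolutions have the same integral Chow ring. We prove both conjectures in Section \ref{sec.resolutions}. These proofs are short and independent of the other results; the hypertoric case uses an argument of Hoskins and Pepin Lehalleur \cite{HPL}.

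\subsection{Conventions and notation}

\subsubsection{Stacks and moduli spaces}
Stacks are algebraic, quasi-separated and of finite type over a Noetherian scheme. A \emph{moduli space} $\pi\colon\ix\to X$ is one of the following.

The first kind is a good moduli space \cite{Alp}, and we then assume that $\pi$ has affine diagonal. The space $X$ is Noetherian. The functor $\pi_*$ is exact, preserves coherence and commutes with any base change. The map $\pi$ is closed, and each fiber has a unique closed point.

The second kind is the coarse space of a stack with finite inertia \cite{KM,Ryd1}. Its formation commutes with flat base change, and $\pi$ is a proper homeomorphism. \'Etale locally on $X$, the stack has a finite locally free cover by an affine scheme. The stack is \emph{tame} if its coarse space is good \cite{AOV}.

Throughout, $\iota\colon\iy\to\ix$ is a regular closed embedding of constant codimension $r\ge1$, with ideal $\cI$. We write $i\colon Y=\Spec_X\pi_*\cO_\iy\to X$ for the map of moduli spaces. It is finite, and it is a closed embedding if $\pi$ is good.

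\subsubsection{Local notation}\label{sec.local}
Let $x$ be a geometric point of $Y$. To \emph{localize at $x$} is to base change to the completion $(R,\fm)$ of the strict henselization of $X$ at $i(x)$. All the properties considered below can be tested after these base changes. After localizing we write $\Gamma$ for global sections on $\ix$, and put
\[
J=\Gamma(\cI)\subset R,\qquad S=\Gamma(\cO_\iy).
\]
The stack $\ix$ now has a unique closed point. This point lies in $\iy$ and in every nonempty closed subset. If $\ix$ has finite inertia, we also fix a finite locally free cover $\Spec A\to\ix$ with $A$ local. Then $R\subset A$ is a finite extension, and we put $I=\cI A$ and $B=A/I$.

The minimal number of generators of a finite $R$-module $M$ is denoted by $\nu(M)$. For standard facts on depth, multiplicity and local cohomology we refer to \cite{BrH}.

\section{Definitions and statements of results}

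\begin{definition}
The embedding $\iota$ \emph{descends at $x$} if $i$ is a regular embedding at $x$. It \emph{descends} if it does so at every $x$. Following \cite{Edi}, it is \emph{strong} if it descends and $\iy=Y\times_X\ix$. We call $\iy$ \emph{topologically saturated} if $|\iy|=\pi^{-1}(\pi|\iy|)$ as sets (compare \cite{ES2}).
\end{definition}

If $\ix$ has finite inertia, every closed substack is topologically saturated.

\begin{definition}
Let $\pi$ be a good moduli space and let $x\colon\Spec k\to X$ be a geometric point. Let $G_x$ be the stabilizer of the closed point of the fiber $\ix_x$. By \cite[Theorem 4.12]{AHR1} we have $\ix_x=[\Spec C_x/G_x]$, where $C_x^{G_x}=k$ and the closed point corresponds to a fixed point. We call $C_x$ the \emph{coinvariant algebra} at $x$. For a representation $V$ of $G_x$ we set
\[
m_x(V)=\dim_k\Hom_{G_x}(V,C_x).
\]
If $x$ lies in $Y$, then $N_x$ denotes the fiber of the normal bundle of $\iota$ at the closed point of $\ix_x$.
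\end{definition}

For example, if $\ix=[T/G]$ for a representation $T$ and $x$ is the origin, then $C_x$ is the quotient of $k[T]$ by the invariants of positive degree.

\begin{theorem}\label{thm.main}
Let $\pi\colon\ix\to X$ be a good moduli space and let $\iota\colon\iy\to\ix$ be a regular embedding of codimension $r$. Assume that $\iy$ is topologically saturated, as it always is when $\ix$ is tame. Let $x$ be a geometric point of $Y$. After localizing at $x$, let $E\to\cI$ be any surjection from a vector bundle of rank $r$; one exists by Lemma \ref{lem.E}. Then $m_x(N_x)\ge r$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $\iota$ descends at $x$.
\item[(ii)] $m_x(N_x)=r$.
\item[(iii)] $\pi_*E$ is free of rank $r$.
\item[(iv)] $\pi_*E$ is free of rank $r$, and $\bigwedge^j\pi_*E\to\pi_*\bigwedge^jE$ is an isomorphism for all $j$.
\end{enumerate}
When they hold, $i$ has codimension $r$ at $x$.
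\end{theorem}

\begin{remark}\label{rem.strong}
Suppose that every $N_x$ is a trivial representation. Exactness of $\pi_*$ and Nakayama's lemma show that $\cI$ is generated by $\pi_*\cI$. Hence $\iy=Y\times_X\ix$ is saturated. Condition (ii) holds because $C_x^{G_x}=k$, so $\iota$ is strong. This is the criterion of \cite{Edi,ES1,Ryd2}.

Condition (iv) says that the Koszul complex of $\iy$ pushes forward to the Koszul complex of $Y$. For the origin in a reflection representation it is Solomon's theorem on invariant differential forms \cite{Sol}.
\end{remark}

\begin{corollary}\label{cor.main}
Let $\pi$ be a good moduli space, and consider topologically saturated, regularly embedded substacks.
\begin{enumerate}
\item[(a)] Let $\iy_1,\iy_2$ have codimensions $r_1,r_2$, and suppose that $\iy_1\cap\iy_2$ is regularly embedded of codimension $r_1+r_2$. The intersection descends at a point $x$ of $Y_1\cap Y_2$ if and only if both $\iy_1$ and $\iy_2$ descend at $x$.
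\item[(b)] Suppose that $\pi$ is an isomorphism over an open subspace whose inverse image contains every point of $\ix$ of codimension at most one. Then every embedding that descends is strong.
\end{enumerate}
\end{corollary}

\subsection{Reflections and Tor-dimension}
If $\iy$ is Deligne--Mumford, let $K_x\subset G_x$ be the kernel of the action of $G_x$ on the strict local ring of $\iy$ at $x$.

\begin{theorem}\label{thm.cst}
Let $\iota$ be a regular embedding of tame Deligne--Mumford stacks. Assume that $\iy$ is reduced and geometrically unibranch, for instance normal. Then $\iota$ descends at $x$ if and only if $K_x$ and $G_x$ have the same image in $\GL(N_x)$ and this image is generated by pseudo-reflections.
\end{theorem}

Strong embeddings are the case of trivial image. The Chevalley--Shephard--Todd theorem, which is used in the proof, is the case $\iy=BG_x$. The next result extends the theorem of Goto quoted above.

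\begin{theorem}\label{thm.tor}
Let $\ix$ be a tame Cohen--Macaulay stack. A regular embedding $\iota\colon\iy\to\ix$ descends if and only if $i$ has finite Tor-dimension. In particular, if $X$ is regular then every regular embedding descends.
\end{theorem}

\subsection{Strong regular embeddings of wild stacks}

\begin{theorem}\label{thm.wild}
Let $\iota\colon\iy\to\ix$ be a regular embedding of codimension $r$ of stacks with finite inertia, not necessarily tame. The following are equivalent.
\begin{enumerate}
\item[(i)] $\iota$ is strong.
\item[(ii)] $\iy=Z\times_X\ix$ for a closed subspace $Z\subset X$, and $i$ is a closed embedding.
\item[(iii)] $\iy=Z\times_X\ix$ for a closed subspace $Z\subset X$, and the local cohomology sheaves $\cH^j_Z(\tau_{\ge1}\mathbf R\pi_*\cO_\ix)$ vanish for $j\le r$.
\item[(iv)] $i$ has finite Tor-dimension, and $\iota$ is strong in a neighborhood of each associated point of $\iy$.
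\end{enumerate}
If $\iy$ is reduced, they are also equivalent to the following.
\begin{enumerate}
\item[(v)] $i$ has finite Tor-dimension, and the inertia $I\ix\to\ix$ is flat over a neighborhood of each generic point of $\iy$.
\end{enumerate}
\end{theorem}

The vanishing in (iii) involves only $r$ and the support of $\iy$, and it is automatic for tame stacks. For a divisor it says that $Z$ contains no associated point of $R^1\pi_*\cO_\ix$. By (v), if $\iy$ is reduced and the inertia of $\ix$ is flat near its generic points, then $\iota$ descends only when it is strong. So (iii) also settles the descent question for such $\iy$.

\section{Proofs of theorems}

\subsection{Three lemmas}
In this subsection $\pi$ is good, $\iy$ is topologically saturated, and we have localized at $x$. Thus $S=R/J$.

Let $F$ be a vector bundle on $\ix$, and form its \v Cech complex with respect to a set of generators of $J$. The ideals $J\cO_\ix$ and $\cI$ have the same radical, so the cohomology sheaves of this complex are the sheaves $\cH^j_\iy(F)$. They vanish for $j\ne r$ because $\iota$ is a regular embedding. Since $\Gamma$ is exact and commutes with localization, we obtain
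\begin{equation}\label{eq.lc}
H^r_J(\Gamma F)=\Gamma\bigl(\cH^r_\iy(F)\bigr),\qquad H^j_J(\Gamma F)=0\quad\text{for }j\ne r.
\end{equation}
Taking $F=\cO_\ix$ shows that $J$ has grade $r$. Therefore
\begin{equation}\label{eq.nu}
\nu(J)\ge r,\text{ with equality if and only if $\iota$ descends at $x$.}
\end{equation}

\begin{lemma}\label{lem.E}
There is a surjection $f\colon E\to\cI$ from a vector bundle of rank $r$. For any such surjection, $\nu(\Gamma E)=m_x(N_x)$.
\end{lemma}

\begin{proof}
Since $R$ is complete and local, $\ix$ has the resolution property \cite[Corollary 1.7]{AHR2}. Choose a surjection $F\to\cI$ from a vector bundle. The surjection of bundles $F|_\iy\to\cI/\cI^2$ splits, because $\Gamma$ is exact. This gives an idempotent in $\End(F|_\iy)$. The map $\End(F)\to\End(F|_\iy)$ is a surjection of finite algebras over a complete local ring, so the idempotent lifts. Let $E\subset F$ be the image of a lift. Then $E|_\iy\cong\cI/\cI^2$, so $E$ has rank $r$. The cokernel of $E\to\cI$ vanishes at the closed point, and hence everywhere.

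For any $E$ as in the statement, the equivariant $C_x$-modules $E|_{\ix_x}$ and $C_x\otimes N_x^\vee$ have the same fiber at the fixed point. By linear reductivity the identification of these fibers lifts to an equivariant map of modules. This map is an isomorphism at the closed point, and hence everywhere. Base change now gives
\[
\Gamma E\otimes_Rk=(C_x\otimes N_x^\vee)^{G_x}=\Hom_{G_x}(N_x,C_x).\qedhere
\]
\end{proof}

Fix $f\colon E\to\cI$ and put $M_j=\Gamma(\bigwedge^jE)$. The Koszul complex of $f$ resolves $\cO_\iy$. Applying $\Gamma$ gives an exact sequence of finite $R$-modules
\[
0\to M_r\to\cdots\to M_1\to M_0=R\to S\to0.
\]
The wedge product makes $M_\bullet$ a differential graded algebra.

\begin{lemma}\label{lem.inj}
Let $P_\bullet$ be a finite free resolution of $S$ of length $r$, and suppose that the entries of $P_r\to P_{r-1}$ lie in $\sqrt J$. Let $\varphi\colon P_\bullet\to M_\bullet$ be a chain map over the identity of $S$. Then $H^r_J(\varphi_r)$ is injective.
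\end{lemma}

\begin{proof}
Let $L_\bullet$ be either resolution, and tensor it with the \v Cech complex on generators of $J$. The total complex is quasi-isomorphic to $S$, since $J$ kills $S$. By \eqref{eq.lc}, the other spectral sequence of this double complex has a single nonzero row. It gives an isomorphism
\[
S\cong\ker\bigl(H^r_J(L_r)\to H^r_J(L_{r-1})\bigr)
\]
which is natural in $L_\bullet$. Hence $H^r_J(\varphi_r)$ is injective on the kernel of $H^r_J(P_r)\to H^r_J(P_{r-1})$. That kernel contains every element killed by $\sqrt J$. Every nonzero submodule of $H^r_J(P_r)$ contains a nonzero element killed by $\sqrt J$, and the lemma follows.
\end{proof}

The third lemma uses generalized fractions. If $u=(u_1,\dots,u_r)$ is a sequence in a Noetherian ring $D$, then $H^r_{(u)}(D)$ is generated by the classes $[1/(u_1^n,\dots,u_r^n)]$. Suppose that $v=au$ for an $r\times r$ matrix $a$, and that $(u)$ and $(v)$ have the same radical. The transformation law \cite[\S7]{Lip} states that $[1/u]=[\det(a)/v]$. The argument below extends this law to powers of the $u_j$. Extensions of this kind are known for residues, through work of Kytmanov and of Boyer and Hickel; see \cite{BoH}.

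\begin{lemma}\label{lem.det}
Let $f=(f_1,\dots,f_r)$ be a regular sequence in the maximal ideal of a Noetherian local ring $D$. Let $a$ be an $r\times r$ matrix over $D$ such that $g=af$ generates an ideal with the same radical as $(f)$. Then $\delta=\det a$ acts surjectively on $H=H^r_{(f)}(D)$, and $\delta$ is a nonzerodivisor of $D$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and let $D'=D[t_1,\dots,t_r]/(t_1^n,\dots,t_r^n)$. Then $H^r_{(f)}(D')=H\otimes_DD'$ is a direct sum of copies of $H$, indexed by the monomials in $t$. The sequences $f$, $f-t$ and $g-at=a(f-t)$ generate ideals of $D'$ with the same radical. Moreover
\[
f_j^n=(f_j-t_j)h_j,\qquad\text{where } h_j=\sum_{l=0}^{n-1}f_j^{\,n-1-l}t_j^l .
\]
Two applications of the transformation law give
\[
\left[\frac{h_1\cdots h_r}{f_1^n,\dots,f_r^n}\right]=\left[\frac1{f-t}\right]=\delta\left[\frac1{g-at}\right].
\]
The element $\delta$ lies in $D$. Taking the coefficient of $(t_1\cdots t_r)^{n-1}$ therefore shows that $[1/(f_1^n,\dots,f_r^n)]\in\delta H$. These classes generate $H$, so $\delta H=H$.

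Suppose that $\delta$ lies in an associated prime $\fq$ of $D$. The functor $H^r_{(f)}$ is right exact, so $H^r_{(f)}(D/\fq)=H/\fq H=0$. Let $\fp$ be a prime minimal over $\fq+(f)$. By \cite[Proposition 1.2.13]{BrH} and Krull's height theorem,
\[
r\le\depth D_\fp\le\dim(D/\fq)_\fp\le r.
\]
So $H^r_{(f)}(D/\fq)_\fp$ is the top local cohomology of an $r$-dimensional local ring. This is nonzero, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm.main} and Corollary \ref{cor.main}}
Since $M_1\to J$ is surjective, Lemma \ref{lem.E} and \eqref{eq.nu} give
\[
m_x(N_x)=\nu(M_1)\ge\nu(J)\ge r.
\]
This proves the inequality and the implications (iv)$\implies$(iii)$\implies$(ii)$\implies$(i). The statement on codimension follows from \eqref{eq.nu}.

\smallskip
\paragraph{(i)$\implies$(iv)}
By \eqref{eq.nu}, $J$ is generated by a regular sequence $g_1,\dots,g_r$. Choose $e_j\in M_1$ with $f(e_j)=g_j$. These sections define a map $e\colon\cO_\ix^r\to E$ and a map of resolutions $\varphi\colon\Kos(g)\to M_\bullet$, where $\Kos(g)=\bigwedge^\bullet R^r$ is the Koszul complex. The top component $\varphi_r\colon R\to M_r$ sends $1$ to
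\[
\Delta=e_1\wedge\cdots\wedge e_r .
\]
It is enough to show that $\varphi$ is an isomorphism.

We begin with $\varphi_r$. Take a smooth chart of $\ix$, and trivialize $E$ over the local ring of a point lying over $\iy$. There $g=af$ with $\det a=\Delta$, and $(g)$ and $(f)$ have the same radical because $\iy$ is saturated. By Lemma \ref{lem.det}, the map
\[
\Delta\colon\cH^r_\iy(\cO_\ix)\to\cH^r_\iy(\det E)
\]
is surjective. So $H^r_J(\varphi_r)$ is surjective by \eqref{eq.lc} and the exactness of $\Gamma$. It is injective by Lemma \ref{lem.inj}. All other local cohomology of $R$ and $M_r$ vanishes, so the cone $Q$ of $\varphi_r$ satisfies $\mathbf R\Gamma_J(Q)=0$. It follows that $\Kos(g)\otimes Q\simeq\Kos(g)\otimes\mathbf R\Gamma_J(Q)$ is acyclic. Since $Q$ is a bounded complex of finite modules, Nakayama's lemma shows that $Q$ is acyclic. Thus $M_r$ is free with basis $\Delta$.

Lemma \ref{lem.det} also shows that $\Delta\colon\cO_\ix\to\det E$ is injective at the closed point, and hence everywhere.

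Now fix $j$. For $\alpha\subset\{1,\dots,r\}$ let $e_\alpha$ be the corresponding wedge product, and let $\alpha'$ be the complement of $\alpha$. Given $s\in M_j$ and $\alpha$ of size $j$, there is a unique $c_\alpha\in R$ such that
\[
s\wedge e_{\alpha'}=c_\alpha\,e_\alpha\wedge e_{\alpha'},
\]
because $e_\alpha\wedge e_{\alpha'}=\pm\Delta$. The section $s-\sum c_\alpha e_\alpha$ has zero product with every $e_{\alpha'}$. It therefore vanishes on the open set where $\Delta$ is invertible, since there $e_1,\dots,e_r$ is a basis of $E$. As $\Delta$ is a nonzerodivisor, the section is zero. Hence the $e_\alpha$ generate $M_j$. They are linearly independent by the uniqueness of the $c_\alpha$. So $\varphi_j$ is an isomorphism. \qed

\begin{proof}[Proof of Corollary \ref{cor.main}]
(a) The normal representation of the intersection is $N_{1,x}\oplus N_{2,x}$. The function $m_x$ is additive, and $m_x(N_{l,x})\ge r_l$ for $l=1,2$. So the sum equals $r_1+r_2$ exactly when both inequalities are equalities.

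(b) In the proof above, $e$ is identified with the counit $\pi^*\pi_*E\to E$. This is an isomorphism wherever $\pi$ is. So $\Delta$ has no zero in codimension at most one, and by the principal ideal theorem it has no zero at all. Hence $\cI=f(E)$ is generated by $g_1,\dots,g_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cst}}
In this proof we use strict henselizations without completing. So $\ix=[\Spec A/G]$ with $G=G_x$, and $R=A^G$. The rings $R$ and $A$ have the same residue field $\kappa$. The hypothesis on $\iy$ says that $B=A/I$ is a domain. Write $K=K_x$, $A'=A^K$ and $I'=I^K$, so that $A'/I'=B$.

Since $R$ is henselian and $|G|$ is invertible, every finite $\kappa[G]$-module lifts to a projective $R[G]$-module. Let $V$ be a lift of the conormal representation $I\otimes_A\kappa$, and lift the identity of this representation to an equivariant map $V\to I$. As $I$ is generated by a regular sequence, we get an equivariant isomorphism
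\begin{equation}\label{eq.gr}
B\otimes_R\Sym V\cong\gr_IA .
\end{equation}

Suppose for the moment that the image of $K$ in $\GL(V_\kappa)$ is generated by pseudo-reflections. Then $(\Sym V_\kappa)^K$ is a polynomial ring in $r$ variables \cite{Che,Ser}. By complete reducibility it is generated by a graded $G$-stable subspace $U_\kappa$ of dimension $r$. Lift this subspace to a graded $R[G]$-module $U$, free of rank $r$ over $R$, with a graded equivariant map $U\to(\Sym V)^K$. By Nakayama's lemma the image generates this algebra. Composing with $\Sym V\to A$ gives a map $U\to I'$. We claim that
\begin{equation}\label{eq.U}
I'=UA'.
\end{equation}
Indeed, $K$ acts trivially on $B$, so \eqref{eq.gr} identifies $\bigoplus_n(I^n)^K/(I^{n+1})^K$ with $B\otimes_R(\Sym V)^K$. This algebra is generated by $U$ over $B=A'/I'$. Hence $I'=UA'+(I^n)^K$ for all $n\ge1$. For each $l$ we have $(I^n)^K\subset(\fm^lA)^K=\fm^lA'$ when $n$ is large. The claim follows from Krull's intersection theorem.

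\smallskip
\paragraph{Sufficiency}
If $G$ and $K$ have the same image, then $G$ acts trivially on $U_\kappa$, and hence on $U$. Averaging \eqref{eq.U} over $G$ gives $J=UR$. So $\iota$ descends at $x$ by \eqref{eq.nu}.

\smallskip
\paragraph{Necessity}
Suppose that the prime ideal $J$ is generated by a regular sequence. Its length is $r$ by \eqref{eq.nu}, and the local ring $R_J$ is regular. The group $G/K$ acts faithfully on the residue field $\Frac B$ of $I'$, so $R\to A'$ is \'etale at $I'$. Hence $A'_{I'}=(A_I)^K$ is regular, and its maximal ideal is generated by $J$.

The local ring $A_I$ is also regular, and $K$ acts trivially on its residue field. By Serre's theorem \cite{Ser}, regularity of $(A_I)^K$ implies that $K$ acts on the cotangent space $V\otimes_R\Frac B$ through a group generated by pseudo-reflections. For $\sigma\in K$ the module $V^\sigma$ is a direct summand of $V$, and its formation commutes with base change. So $K$ also acts on $V_\kappa$ through such a group, and \eqref{eq.U} holds.

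Each of the ideals $JA'\subset I'$ is now generated by $r$ elements. In each case these elements generate an ideal of $A$ with radical $I$. So they form a regular sequence on $A$, and on its direct summand $A'$. If $\fp$ is an associated prime of $A'/JA'$, then $\fp\supset I'$ and $\depth A'_\fp=r$. It follows that $\fp$ is associated to the domain $A'/I'$, that is, $\fp=I'$. The two ideals agree after localizing at $I'$, so $JA'=I'$.

Consequently $G$ acts trivially on $I'\otimes_{A'}\kappa$. By \eqref{eq.U}, the map $U_\kappa\to I'\otimes_{A'}\kappa$ is an equivariant surjection between spaces of dimension $r$. So $G$ acts trivially on $U_\kappa$, and $(\Sym V_\kappa)^K=(\Sym V_\kappa)^G$. By Galois theory $K$ and $G$ have the same image in $\GL(V_\kappa)$. \qed

\subsection{Proof of Theorem \ref{thm.tor}}
A regular embedding has finite Tor-dimension. For the converse, localize at $x$ and suppose that $S$ has finite projective dimension over $R$. By \eqref{eq.nu} we must show that $\nu(J)\le r$.

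The ring $A$ of Section \ref{sec.local} is Cohen--Macaulay, and $\dim S=\dim B=\dim A-r$. Choose a sequence $z$ in $\fm$ which maps to a system of parameters of $S$. Together with $r$ generators of $I$, it forms a system of parameters of $A$, and this is a regular sequence in any order. So $z$ is regular on $\cO_\ix$ and on $\cO_\iy$, and hence on $R$ and on $S$. Base change to $R/(z)$ preserves all the hypotheses and the Betti numbers of $S$. We may therefore assume that $\dim R=r$ and that $J$ is $\fm$-primary. By \eqref{eq.lc}, the ring $R$ and the modules $M_j$ then have depth at least $r$.

Choose a system of parameters $g_1,\dots,g_r$ of $R$ inside $J$, and lift it to sections $e_1,\dots,e_r$ of $E$. By Lemma \ref{lem.det}, their determinant is a nonzerodivisor of $A$. Hence they form a basis of $E$ over every minimal prime $\fq$ of $R$, and
\begin{equation}\label{eq.generic}
(M_j)_\fq\cong\textstyle\bigwedge^jR_\fq^r .
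\end{equation}
In particular the Cohen--Macaulay modules $M_r$ and $R$ have the same multiplicity with respect to $g$. So $M_r/gM_r$ and $R/(g)$ have the same length.

Let $P_\bullet$ be the minimal free resolution of $S$. It has length exactly $r$ by the Auslander--Buchsbaum formula. Choose a chain map $\varphi\colon P_\bullet\to M_\bullet$ with $\varphi_0=\mathrm{id}_R$. By Lemma \ref{lem.inj}, $H^r_\fm(\varphi_r)$ is injective. The natural map $P_r/gP_r\to H^r_\fm(P_r)$ is injective too, and therefore so is $P_r/gP_r\to M_r/gM_r$. Comparing lengths, we find that $P_r$ has rank one and that this last map is bijective. So $\varphi_r$ is surjective by Nakayama's lemma. It is injective by \eqref{eq.generic}, since $R$ has no embedded primes. Thus $M_r\cong P_r\cong R$.

We finish with a variant of the self-duality argument of Buchsbaum and Eisenbud \cite{BE}. The complex $P'_\bullet=\Hom_R(P_{r-\bullet},M_r)$ is a minimal free resolution of the cyclic module $\Ext^r_R(S,R)$. Dualizing again gives back $S$, so this module has annihilator $J$. Define
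\[
\psi_j\colon P_j\to P'_j,\qquad\psi_j(u)(v)=\pm\,\varphi(u)\wedge\varphi(v).
\]
By the Leibniz rule and the vanishing of $M_{r+1}$, this is a chain map for suitable signs. The map $\psi_0$ is an isomorphism because $\varphi_r$ is. So $H_0(\psi)$ is a surjection between two modules isomorphic to $S$, and is bijective. A quasi-isomorphism of minimal free resolutions is an isomorphism, so $\psi_1$ is bijective. Since $\psi_1$ factors through $\varphi_1$, the module $P_1$ is a direct summand of $M_1$. By \eqref{eq.generic}, $\nu(J)=\operatorname{rank}P_1\le r$. \qed

\subsection{Proof of Theorem \ref{thm.wild}}
Clearly (i) implies (ii) and (iv). For the other implications we localize and use the notation of Section \ref{sec.local}. The functor $\Gamma$ is now only left exact.

If $\iy=Z\times_X\ix$, then $I=JA$. As $A$ is local, we can then choose $g_1,\dots,g_r\in J$ which generate $I$. They form a regular sequence on $A$, and hence on $\cO_\ix$.

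\smallskip
\paragraph{(ii)$\implies$(i)}
Here $S=R/J$, and $\gr_\cI\cO_\ix=\cO_\iy[T_1,\dots,T_r]$ with $T_j$ the class of $g_j$. Put $J_n=\Gamma(\cI^n)$. The composite
\[
S[T_1,\dots,T_r]\to\gr_JR\to\bigoplus_nJ_n/J_{n+1}\hookrightarrow S[T_1,\dots,T_r]
\]
is the identity. It follows that $J=(g)+J_n$ for all $n\ge1$. We have $J_n\subset R\cap\fm^nA$, so the Artin--Rees lemma and Krull's intersection theorem give $J=(g)$. The first arrow above is then bijective. So $g$ is a regular sequence in $R$, and $\iota$ is strong.

\smallskip
\paragraph{(i)$\iff$(iii)}
Under either condition we have a sequence $g$ as above. By the previous paragraph, $\iota$ is strong if and only if $\Kos(g)\to S$ is a quasi-isomorphism. Put $W=\tau_{\ge1}\mathbf R\Gamma(\cO_\ix)$. Since $\Kos(g)\otimes_R\cO_\ix$ resolves $\cO_\iy$, there is an exact triangle
\[
\Kos(g)\to\mathbf R\Gamma(\cO_\iy)\to\Kos(g)\otimes W .
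\]
The first term lies in cohomological degrees $\le0$. The second lies in degrees $\ge0$, and its $H^0$ is $S$. So $\iota$ is strong if and only if $\Kos(g)\otimes W$ has no cohomology in degrees $\le0$.

Now $\Kos(g)\otimes W\simeq\Kos(g)\otimes\mathbf R\Gamma_Z(W)$. Suppose that $H^q_Z(W)$ is the lowest nonzero local cohomology module. Then this tensor product has no cohomology below degree $q-r$. Its cohomology in degree $q-r$ is the submodule of $H^q_Z(W)$ killed by $g$, which is nonzero. Hence $\iota$ is strong if and only if $H^j_Z(W)=0$ for all $j\le r$.

\smallskip
\paragraph{(iv)$\implies$(ii)}
The locus in $X$ where (ii) fails is closed. Suppose that it is nonempty, and localize at one of its generic points. Then $\iota$ is strong over the punctured spectrum of $R$. By hypothesis the closed point is not associated to $\iy$, so $\depth B\ge1$. Since $S\subset B$, we also have $\depth_RS\ge1$.

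Put $n=\dim R=\dim A$. The minimal free resolution $P_\bullet$ of $S$ over $R$ has length at most $n-1$, by the Auslander--Buchsbaum formula. The Koszul resolution $L_\bullet$ of $B$ over $A$ has length $r\le n$. Lift the surjection $S\otimes_RA\to B$ to a chain map $P_\bullet\otimes_RA\to L_\bullet$, and let $Q_\bullet$ be its cone.

The complex $Q_\bullet$ consists of finite free $A$-modules in degrees $0,\dots,n$, and $H_0(Q_\bullet)=0$. So it is homotopy equivalent to a finite free complex in degrees $1,\dots,n$. Near any nonclosed point of its support, $S$ is resolved by the Koszul complex on an $A$-regular sequence that generates $I$. Hence the homology of $Q_\bullet$ has finite length.

The New Intersection Theorem \cite{Rob} states that a non-exact finite free complex over $A$ with homology of finite length has length at least $\dim A$. Our complex has length at most $n-1$, so it is exact. Thus $S\otimes_RA\cong B$. It follows that $S/\fm S$ is one-dimensional, so $R\to S$ is surjective. The isomorphism then says that $JA=I$. So (ii) holds at the chosen point, which is a contradiction.

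\smallskip
\paragraph{(v)$\implies$(iv)}
Where the inertia is flat, $\ix$ is a gerbe over $X$. A closed substack of a gerbe is its restriction to a closed subspace of the base. So (ii) holds near the generic points of $\iy$. These are all the associated points, since $\iy$ is reduced.

\smallskip
\paragraph{(i)$\implies$(v)}
Localize at a generic point of $Y$. Then $S$ is a field, so $R$ is regular and $g$ is a regular system of parameters. Since $g$ is regular on $A$, the map $\pi$ is flat. Its closed fiber is $\iy$. This is a gerbe, because the inertia of a reduced stack is generically flat. So the diagonal $\ix\to\ix\times_R\ix$ is flat on the closed fiber, and it is flat by the fibral criterion. The inertia is a base change of the diagonal, so it is flat too. \qed

\subsection{Examples}\label{sec.examples}

\begin{example}
Let $\mu_4$ act on $k[u,v]$ with weights $(1,2)$. The invariants are generated by $u^4,u^2v,v^2$, so $X$ is a quadric cone. The coinvariant algebra at the origin has basis $1,u,u^2,u^3,v,uv$, with weights $0,1,2,3,2,3$. A curve through the origin whose equation has weight $w$ has normal representation of weight $-w$. By Theorem \ref{thm.main} it descends at the origin exactly when $w\equiv0$ or $3\pmod4$. For instance, $V(uv)$ descends to the Cartier divisor $V(u^2v)$, although it is not strong and $X$ is singular.
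\end{example}

\begin{example}
Saturation cannot be dropped from Theorem \ref{thm.main}. In characteristic zero, let $\SL_2$ act on triples $(v_1,v_2,v_3)$ of vectors in the plane. The invariants form a polynomial ring in
\[
p_1=v_2\wedge v_3,\qquad p_2=v_3\wedge v_1,\qquad p_3=v_1\wedge v_2 .
\]
The module of covariants with values in the standard representation is minimally generated by $v_1,v_2,v_3$. If $\iy$ is the zero locus of such a covariant $f$, then $J$ is generated by the three invariants $f\wedge v_j$.

For $f=v_3$ we get $J=(p_1,p_2)$. So this embedding of codimension two descends, although $m_x(N_x)=3$ at the origin.

For $f=p_1v_1-p_2v_2$ we get $J=(p_1p_2,p_1p_3,p_2p_3)$, the ideal of the three coordinate axes. The zero locus of $f$ is the inverse image of the axes, which has dimension four in $\A^6$. So this is also a regular embedding of codimension two, with the same normal representation at the origin. It does not descend.
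\end{example}

\begin{example}
Tameness cannot be dropped either, even for divisors in a smooth surface. Let $k$ have characteristic $p$, and put $h=1-u^{p-1}=\prod_{j\in\mathbb F_p}(1+ju)$. Let $\ZZ/p$ act on $A=k[u,v,h^{-1}]$ by
\[
(u,v)\mapsto\Bigl(\frac u{1+u},\frac v{1+u}\Bigr).
\]
The elements $z_j=u^{p-j}v^j/h$, for $0\le j\le p$, are invariant. They generate a normal ring, the coordinate ring of the cone over the rational normal curve of degree $p$. We have $u^p=z_0h$, $v^p=z_ph$ and $h^{-1}\in k[u,z_0]$, so $A$ is integral over this ring. Its fraction field $k(z_0,v/u)$ has index $p$ in $k(u,v)$. Hence it is the full ring of invariants.

The divisor $V(v)$ has $J=(z_1,\dots,z_p)$, which is not principal at the vertex. So it does not descend. The divisor $V(v^p)$ is cut out by the invariant $z_p$. The action preserves the degree in $v$, so $A\to A/(v^p)$ is surjective on invariants. By Theorem \ref{thm.wild}, $V(v^p)$ is strong. The two divisors have the same support. All their normal representations are trivial, since $\ZZ/p$ has no nontrivial characters in characteristic $p$.
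\end{example}

\section{Application: resolutions of singularities}\label{sec.resolutions}

In this section the ground field is algebraically closed of characteristic zero. We write $\widetilde X\to X$ for a functorial resolution of singularities in the sense of \cite[Chapter 3]{Kol}. It is projective and commutes with smooth morphisms, so group actions lift to it. Our first statement extends \cite[Theorem 2.3 and Corollary 2.4]{Edi} from strong embeddings to all embeddings that descend.

\begin{corollary}
Let $\iota$ be a closed embedding of smooth Deligne--Mumford stacks with finite inertia, and suppose that $\iota$ descends. Then, \'etale locally along $Y$, the map $i$ is the zero section $Y\to Y\times\A^r$. In particular $Y\times_X\widetilde X$ is a resolution of singularities of $Y$.
\end{corollary}

\begin{proof}
Let $x$ be a closed point and let $T$ be the tangent space of $\iy$ there. Choose equivariant \'etale coordinates adapted to $\iy$. By Luna's fundamental lemma, $i$ is \'etale locally the inclusion $T/G_x\to(T\oplus N_x)/G_x$. The group $K_x$ is the kernel of the action on $T$. By Theorem \ref{thm.cst}, the image of $G_x$ in $\GL(T)\times\GL(N_x)$ is the product of its two projections, and the second projection is generated by pseudo-reflections. Hence $(T\oplus N_x)/G_x\cong T/G_x\times\A^r$. The last assertion follows from functoriality.
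\end{proof}

We turn to the conjectures of \cite{Edi}. First let a torus $T$ of rank $d$ act properly on a smooth variety $W$. Let $\mathbf M\subset\mathbf N$ be the coarse spaces of $T^*[W/T]\subset[T^*W/T]$.

Next let $V$ be a representation of $T$ whose weight matrix $(a_{lj})$ has rank $d$, and let $\theta$ be a generic character. The Lawrence toric variety is $\mathbf X=(V\times V^*)/\!\!/_\theta T$. The functions $\mu_l=\sum_ja_{lj}x_jy_j$ define a map $\mu\colon\mathbf X\to\A^d$, and the hypertoric variety is $\mathbf Y=\mu^{-1}(0)$.

\begin{theorem}\label{thm.conj}
The restriction maps
\[
\CH^*(\widetilde{\mathbf N})\to\CH^*(\mathbf M\times_{\mathbf N}\widetilde{\mathbf N}),\qquad
\CH^*(\widetilde{\mathbf X})\to\CH^*(\mathbf Y\times_{\mathbf X}\widetilde{\mathbf X})
\]
are isomorphisms of integral Chow rings.
\end{theorem}

\begin{proof}
We prove both statements for integral motivic cohomology $H^{*,*}$. For smooth varieties, $\CH^q=H^{2q,q}$.

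The quotient of the vector bundle $[T^*W/T]$ by $T^*[W/T]$ is trivial of rank $d$. The coarse space $W/T$ is a scheme \cite[\S4]{Edi}, and over any affine open subset the extension splits. Over any open set $U$ where it splits, $\mathbf N_U=\mathbf M_U\times\A^d$, and so $\widetilde{\mathbf N}_U=\widetilde{\mathbf M}_U\times\A^d$. Restriction is an isomorphism over $U$ by homotopy invariance. The first statement follows from the Mayer--Vietoris sequence, by induction on the number of such open sets in a cover.

For the second statement, recall that the stable locus in $V\times V^*$ is covered by open sets of the following form \cite[Corollary 4.4]{HS}. One fixes $d$ linearly independent columns of the weight matrix, and inverts one of $x_j,y_j$ for each of these columns $j$. On such an open set the $d$ partner coordinates can be replaced by $\mu_1,\dots,\mu_d$; compare \cite[\S5]{Edi}. So $\mathbf X$ is covered by open sets $U\cong(\mathbf Y\cap U)\times\A^d$ on which $\mu$ is the projection. By functoriality, $\tilde\mu\colon\widetilde{\mathbf X}\to\A^d$ is smooth. Its zero fiber is $\mathbf Y'=\mathbf Y\times_{\mathbf X}\widetilde{\mathbf X}$.

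Scalar multiplication on $V\times V^*$ induces an action of $\G_m$ on $\widetilde{\mathbf X}$, for which $\tilde\mu$ has weight two. The variety $\widetilde{\mathbf X}$ is projective over the affine cone $\Spec k[V\times V^*]^T$. So the fixed locus is projective, and every point has a limit as $t\to0$.

We conclude as in \cite[Appendices A and B]{HPL}. Every fixed component $F$ lies in $\mathbf Y'$. The Bia\l ynicki-Birula strata $\widetilde{\mathbf X}_F$ and $\mathbf Y'_F$ are affine space bundles over $F$, and they can be ordered so that their initial unions are open. At a fixed point, $d\tilde\mu$ is already surjective on the part of positive weight. So $\tilde\mu$ is smooth on $\widetilde{\mathbf X}_F$ along $F$, and hence on all of $\widetilde{\mathbf X}_F$ by equivariance. Thus $\mathbf Y'$ meets $\widetilde{\mathbf X}_F$ transversally, in $\mathbf Y'_F$. Restriction from $\widetilde{\mathbf X}_F$ to $\mathbf Y'_F$ is an isomorphism by homotopy invariance. Gysin sequences are compatible with transversal pullback \cite{Deg}. The five lemma and induction on the strata now complete the proof.
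\end{proof}

\end{document}
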